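\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}\newcommand{\cW}{\mathcal W}
\newcommand{\e}{\epsilon}\newcommand{\oP}{o_{\PP}}
\newcommand{\Dd}{\Delta^{(\mathrm d)}}\newcommand{\kc}{\kappa_{\mathrm c}}
\newcommand{\bl}{\boldsymbol\lambda}
\DeclareMathOperator{\spec}{spec}\DeclareMathOperator{\Var}{Var}
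\DeclareMathOperator{\med}{med}\DeclareMathOperator{\mo}{mo}

\begin{document}

\title[Eigenvalue fluctuations up to the critical disorder]{Eigenvalue fluctuations for lattice Anderson Hamiltonians up to the critical disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the low-lying Dirichlet eigenvalues of $-\e^{-2}\Dd+\xi$ on lattice approximations of an arbitrary bounded open set in $\R^d$. Biskup, Fukushima and K\"onig proved homogenization, and a central limit theorem for simple eigenvalues, when $\xi$ is an independent potential of order one. We show that both results hold for bounded i.i.d.\ noise multiplied by an amplitude $o(\e^{-d/2})$ in $d\le3$, an amplitude $o(\e^{-2}|\log\e|^{-1/2})$ in $d=4$, and an amplitude $\kappa\e^{-2}|\log\e|^{-2/d}$ with $\kappa<\kc$ in $d\ge5$. The constant $\kc$ is given by a variational formula, and homogenization fails above it in all $d\ge4$. For potentials of order one we find tail conditions which are necessary and sufficient in the i.i.d.\ case in $d\ge3$. Multiple eigenvalues are covered throughout: they fluctuate like the spectrum of a Gaussian matrix.
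\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model and main results}
A quantum particle of low energy has a long wavelength and so responds mainly to averages of the impurities around it. For weak impurities one thus expects the bottom of the spectrum to be that of a homogeneous medium, up to Gaussian errors. For strong impurities the particle settles instead in a rare favorable region. The aim of this article is to determine how far the first picture extends.

Let $D\subset\R^d$ be non-empty, bounded and open. We assume nothing about $\partial D$. Put
\[
D_\e:=\{x\in\Z^d\colon \operatorname{dist}_\infty(\e x,D^{\mathrm c})>\e\},\qquad
H_{\e,\xi}:=-\e^{-2}\Dd+\xi,
\]
where $\Dd f(x):=\sum_{y\sim x}[f(y)-f(x)]$ and $H_{\e,\xi}$ acts on functions vanishing off $D_\e$. Its eigenvalues are $\lambda^{(1)}_\e\le\lambda^{(2)}_\e\le\cdots$. We identify a lattice function $f$ with the step function $f(\lfloor\cdot/\e\rfloor)$. Fix a bounded continuous $U\colon D\to\R$, and let $\lambda^{(k)}_D$ and $\varphi^{(k)}_D$ be the ordered eigenvalues and real orthonormal eigenfunctions of $-\Delta+U$ on $H^1_0(D)$.

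We say that $H_{\e,\xi}$ \emph{homogenizes with shift} $e_\e$, a deterministic number, if two things hold in probability for each $k$ as $\e\downarrow0$: first, $\lambda^{(k)}_\e-e_\e\to\lambda^{(k)}_D$; second, the $L^2(D)$-distance from the normalized $k$-th eigenvectors to the eigenspace of $\lambda^{(k)}_D$ tends to zero.

We consider two classes of potentials. In the first, the noise is bounded but its amplitude may diverge.

\begin{assumption}\label{A}
$\xi(x)=U(\e x)+\sigma_\e\omega(x)$, where $\sigma_\e>0$ and the $\omega(x)$ are i.i.d.\ with a fixed law on $[-1,1]$ of mean zero and variance $V>0$.
\end{assumption}

The critical scale of the amplitude is
\[
\sigma^\star_\e:=\e^{-d/2}\quad(d\le3),\qquad\quad
\sigma^\star_\e:=\e^{-2}|\log\e|^{-2/d}\quad(d\ge4).
\]
Let $I(a):=\sup_t[ta-\log\E\mathrm e^{t\omega(0)}]$ and $\cW:=\{W\colon\R^d\to\R\colon\int I(W)\le d\}$. For $d\ge4$ set
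\[
\kc:=\sup\Bigl\{\kappa\ge0\colon\int\bigl(|\nabla f|^2+\kappa Wf^2\bigr)\ge0\ \text{ for all }W\in\cW,\ f\in C^\infty_{\mathrm c}(\R^d)\Bigr\}.
\]
Since $I(a)\ge a^2/2$ and $I=\infty$ off $[-1,1]$, the set $\cW$ is bounded in $L^2\cap L^\infty$. Hence $\kc>0$ by the Sobolev inequality. Also $\kc<\infty$, because $\cW$ contains a non-zero $W\le0$. We call $\sigma_\e$ \emph{subcritical} if
\[
\sigma_\e/\sigma^\star_\e\to0\quad(d\le4),\qquad\quad\limsup_{\e\downarrow0}\sigma_\e/\sigma^\star_\e<\kc\quad(d\ge5).
\]

In the second class, the potential is of order one but may have heavy tails. Let $\gamma_\e$ be the diagonal entry of $(1-\e^{-2}\Dd)^{-1}$ on $\Z^d$. It is of order $\e$ in $d=1$, $\e^2|\log\e|$ in $d=2$, and $\e^2$ in $d\ge3$.

\begin{assumption}\label{B}
For each $\e$ the variables $\xi(x)=\xi^{(\e)}(x)$ are independent with $\E\xi(x)=U(\e x)$. They are uniformly integrable as $\e$ and $x$ vary, and $\gamma_\e\max_x\xi(x)_-\to0$ in probability.
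\end{assumption}

Our first result concerns the leading order.

\begin{theorem}\label{T1}
\begin{enumerate}
\item Under Assumption~\ref{A} with subcritical $\sigma_\e$, the operator $H_{\e,\xi}$ homogenizes with some shift.
\item Under Assumption~\ref{A} with $d\ge4$ and $\limsup\sigma_\e/\sigma^\star_\e>\kc$, it does not homogenize with any shift.
\item Under Assumption~\ref{B}, it homogenizes with shift zero.
\end{enumerate}
\end{theorem}

To describe the fluctuations, let $\lambda=\lambda^{(k)}_D=\dots=\lambda_D^{(k+m-1)}$ have multiplicity exactly $m$. Let $\varphi$ be the column vector of the corresponding eigenfunctions, and put
\[
\bl_\e:=\bigl(\lambda^{(k)}_\e,\dots,\lambda^{(k+m-1)}_\e\bigr),\qquad
S_\e(\zeta):=\e^d\sum_{x\in D_\e}\zeta(x)\,\varphi(\e x)\varphi(\e x)^{\mathrm T}.
\]
We write $\spec$ for the ordered eigenvalues of a symmetric matrix, and $\oP(b)$ for a term whose ratio to $b$ tends to zero in probability. The main result is the following.

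\begin{theorem}\label{T2}
Suppose that one of the following holds.
\begin{enumerate}
\item[(i)] Assumption~\ref{A} holds, $\sigma_\e$ is subcritical, and $b_\e:=\sigma_\e\e^{d/2}$.
\item[(ii)] Assumption~\ref{B} holds, the $\xi(x)^2$ are uniformly integrable, $\Var\xi(x)=V(\e x)$ for a bounded continuous $V$, and $b_\e:=\e^{d/2}$.
\end{enumerate}
Then for each eigenvalue $\lambda$ there are deterministic symmetric matrices $A_\e$ such that
\[
\bl_\e=\spec\bigl(A_\e+S_\e(\xi-\E\xi)\bigr)+\oP(b_\e).
\]
Jointly for finitely many $\lambda$, the matrices $b_\e^{-1}S_\e(\xi-\E\xi)$ converge in law to centered Gaussian matrices $M$ with
\[
\E\,M_{ij}M_{i'j'}=\int_DV\,\varphi_D^{(i)}\varphi_D^{(j)}\varphi_D^{(i')}\varphi_D^{(j')}.
\]
In particular, for simple $\lambda^{(k_1)}_D,\dots,\lambda_D^{(k_n)}$, the variables $(\lambda_\e^{(k_i)}-\med\lambda_\e^{(k_i)})/b_\e$ are asymptotically centered normal with covariances $\int_DV|\varphi^{(k_i)}_D|^2|\varphi_D^{(k_j)}|^2$.
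\end{theorem}

Here $\med$ denotes a median. In $d\le3$ the range of amplitudes is optimal, since the conclusions of Theorems~\ref{T1}(1) and~\ref{T2} together force $b_\e\to0$.

Without a second moment the eigenvalues are still asymptotically linear, but in the variables
\[
\tau(x):=\frac{\hat\xi(x)}{1+\gamma_\e\hat\xi(x)},\qquad\hat\xi:=\max\{\xi,-1/(2\gamma_\e)\}.
\]
Note that $|\tau|$ lies within a factor $2$ of $|\xi|\wedge\gamma_\e^{-1}$.

\begin{theorem}\label{T3}
Suppose Assumption~\ref{B}, and let $b_\e>0$ be such that $X_x:=\e^d\tau(x)/b_\e$ obey
\begin{equation}\label{S}
\lim_{K\to\infty}\limsup_{\e\downarrow0}\,\e^{-d}\max_x\E\bigl[(X_x/K)^2\wedge1\bigr]=0.
\end{equation}
Then $\bl_\e=\spec(A_\e+S_\e(\tau))+\oP(b_\e)$ for some deterministic symmetric $A_\e$.
\end{theorem}

\begin{corollary}\label{C1}
Let the $\xi(x)$ be i.i.d.\ with a fixed non-degenerate law, and let the $k$-th Dirichlet eigenvalue of $-\Delta$ in $D$ be simple.
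\begin{enumerate}
\item In $d\ge3$, $\lambda_\e^{(k)}$ is tight as $\e\downarrow0$ if and only if $\E|\xi(0)|<\infty$ and $t^{d/2}\PP(\xi(0)<-t)\to0$ as $t\to\infty$. These conditions are equivalent to Assumption~\ref{B}.
\item Under Assumption~\ref{B}, $\e^{-d/2}(\lambda_\e^{(k)}-\med\lambda^{(k)}_\e)$ is tight if and only if $\E\xi(0)^2<\infty$.
\item Under Assumption~\ref{B} in $d\ge4$, even if the variance is infinite, $(\lambda_\e^{(k)}-\med\lambda^{(k)}_\e)/(\e^d\Var\tau(0))^{1/2}$ is asymptotically centered normal with variance $\int_D|\varphi_D^{(k)}|^4$.
\end{enumerate}
\end{corollary}

Symmetry can force $A_\e$ to be scalar, and then multiple eigenvalues have a genuine limit law.

\begin{corollary}\label{C2}
In Theorem~\ref{T2}, let $D$ be the unit ball in $d\ge2$ and let the $\xi(x)$ be i.i.d.\ with $V>0$. Then there are numbers $a_\e$ and $c>0$ such that
\[
b_\e^{-1}\bigl(\lambda^{(2)}_\e-a_\e,\dots,\lambda^{(d+1)}_\e-a_\e\bigr)\ \overset{\rm law}\longrightarrow\ c\,\spec(\mathrm{GOE}_d+N\cdot\mathrm{Id}).
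\]
Here $\mathrm{GOE}_d$ has off-diagonal variance one and $N$ is an independent standard normal. The limit law of $\lambda_\e^{(d+1)}$ is not Gaussian.
\end{corollary}

\begin{remark}
Two ranges of amplitudes are left undecided: the endpoint $\kc$ in $d\ge5$, and the window $0<\lim\sigma_\e/\sigma_\e^\star\le\kc$ in $d=4$. The results recalled in Section~\ref{s22} suggest that the covariance changes in that window. We also do not compute $e_\e$ or $A_\e$.
\end{remark}

\subsection{Key underlying idea}
The resolvent identity compares two potentials exactly. It shows that the eigenvalues, with their linear part removed, have a very small Lipschitz constant on any set of potentials for which homogenization holds in a strong enough norm. A concentration inequality then makes the remainder asymptotically constant. The set only needs probability tending to one, and the deterministic corrections never have to be identified.

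For large amplitudes the main task is homogenization itself. We divide by the ground state $\mathrm e^h$ of the periodized operator, which trades the potential for conductances, and we must show that $h$ is small. For two potentials, $h-h'$ solves a linear elliptic equation with conductances of size $\mathrm e^{h+h'}$. So \emph{if} $h$ is bounded (in BMO when $d\le4$), elliptic regularity and concentration show that it obeys a better bound. A continuity argument in the amplitude removes the ``if''. No perturbation series is used.

\subsection{Outline}
Section~\ref{s2} discusses earlier work. Section~\ref{s3} gives a criterion for homogenization and proves Theorem~\ref{T1}(3). Section~\ref{s4} contains two concentration estimates, and Section~\ref{s5} proves Theorem~\ref{T1}(1,2). The fluctuation results are proved in Section~\ref{s6}.

\section{Related work}\label{s2}

\subsection{Potentials of order one}
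Bal~\cite{Bal08} obtained Gaussian eigenvalue fluctuations for continuum operators in $d\le3$. Biskup, Fukushima and K\"onig~\cite{BFK1} treated the present model in all dimensions, for bounded potentials, $C^{1,\alpha}$ domains and simple eigenvalues. In~\cite{BFK2} they relaxed boundedness to a moment of order $K>2\vee d/2$ (or $K>1\vee d/2$ for homogenization), and they showed that the exponent $d/2$ cannot be lowered. These hypotheses imply ours. Under them the medians in Theorem~\ref{T2} may be replaced by the expectations used in those papers, since the limit laws agree. It was expected in~\cite{BFK2} that degenerate eigenvalues have Gaussian fluctuations which are then reordered. Corollary~\ref{C2} shows that off-diagonal entries contribute as well.

Central limit theorems for simple eigenvalues are also known for divergence-form operators (Duerinckx~\cite{Due}) and for the crushed-ice problem (Biskup and Fukushima~\cite{BF}). The latter paper lists the degenerate case as an open problem for that model.

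\subsection{Large potentials}\label{s22}
Homogenization and fluctuations for solutions of equations with a potential of amplitude $\e^{-1}$ in $d\ge3$ were studied by Bal~\cite{Bal10} and by Gu and Bal~\cite{GB}. In $d\le3$ the amplitude $\sigma_\e^\star$ is the white-noise scaling.

In $d=4$, Gabriel and Rosati~\cite{GR} analyzed the amplitude $\kappa\sigma^\star_\e$ term by term. Deng and Shen~\cite{DS} then proved, for small fixed $\kappa$ and mollified white noise on the torus, that the Green function has Gaussian fluctuations with a variance enhanced by a $\kappa$-dependent factor. They expand to order $|\log\e|$. Their result lies in the window that we leave open, and we do not recover it.

The scale $|\log\e|^{-2/d}$ and the special role of $d=4$ were found by Merkl and W\"uthrich~\cite{MW}. They proved a phase transition for the leading order of the principal eigenvalue in a scaled Poisson potential. In our units that order is $\sigma_\e^\star$, whereas Theorem~\ref{T1} resolves the spectrum to $o(1)$ and Theorem~\ref{T2} to $o(b_\e)$.

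\subsection{Sources of the methods}
Exponential transforms are a familiar tool for the Anderson model; see, e.g., Hairer and Labb\'e~\cite{HL}. Lemma~\ref{Kato} is a Kato-class argument as in Aizenman and Simon~\cite{AS}. The variable $\tau$ is the single-site scattering amplitude of multiple-scattering theory~\cite{Fol}. Lemma~\ref{Marton} rests on Marton's coupling~\cite{Mar}; see also~\cite[Chapter~8]{BLM}. The matrix in Proposition~\ref{two} is the effective Hamiltonian of des Cloizeaux~\cite{dC}.

\section{Convergence to continuum model}\label{s3}

\subsection{Notations}
We write $\langle f,g\rangle:=\e^d\sum_xf(x)g(x)$, let $\|\cdot\|_p$ be the associated norms, and let $\nabla_\e$ be $\e^{-1}$ times the discrete gradient. A continuous function on $D$ is regarded as a function on $D_\e$ by evaluation at $\e x$. The abbreviation whp means ``with probability tending to one.'' By a diagonal argument, countably many $\oP(1)$ bounds can be made uniform on one event that occurs whp. Constants $C,c$ depend neither on $\e$ nor on the configuration.

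Define $q_\pm$ by $1/q_\pm=\frac12\mp\frac1{4d}$. For functions on $D_\e$ the Sobolev inequality gives $\|f\|_{q_+}\le C\|\nabla_\e f\|_{q_-}$. Those with $\|\nabla_\e f\|_{q_-}\le C$ are thus bounded in $BV\cap L^{q_+}$, and so lie in a fixed compact subset of $L^2(D)$.

The kernel of $\exp(t\e^{-2}\Dd)$ on $\Z^d$ obeys $p_t(y)\le C(1+|y|+\sqrt t/\e)^{-d}$. For $n\ge1$ put $G_n:=\int_0^\infty\mathrm e^{-nt}p_t\,dt$ and $\gamma:=\gamma_\e=G_1(0)$. Then $\sum_yG_n(y)=1/n$ and $G_n(0)\ge\gamma/n$. Splitting the integral at $t$ gives
\begin{equation}\label{smooth}
\|G_n*f\|_\infty\le t\|f\|_\infty+Ct^{-d/4}\|f\|_2,\qquad t>0.
\end{equation}

\subsection{A criterion for homogenization}
Let $\bar\lambda_j$ and $\phi_j$ be the eigenvalues and orthonormal eigenvectors of the deterministic operator $H_{\e,U}$.

\begin{lemma}\label{det}
We have $\bar\lambda_j\to\lambda^{(j)}_D$ and $\|\phi_j\|_\infty+\|\nabla_\e\phi_j\|_2\le C_j$. Every sequence $\e\downarrow0$ has a subsequence along which $(\phi_j)_{j\ge1}$ converges in $L^2(D)$ to an orthonormal eigenbasis of $-\Delta+U$.
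\end{lemma}

\begin{proof}
Using $C^\infty_{\mathrm c}(D)$ functions in the min-max formula gives $\limsup\bar\lambda_j\le\lambda_D^{(j)}$. This bounds $\|\nabla_\e\phi_j\|_2$. It also bounds $\|\phi_j\|_\infty$, because $|\phi_j|\le C_j\,p_1*|\phi_j|$.

The piecewise linear interpolation of $\phi_j$ from \cite[Lemma~3.3]{BFK1} has the same Dirichlet energy as $\phi_j$ and is $O(\e)$-close to it in $L^2$. It is compactly supported in $D$, by the definition of $D_\e$. Subsequential limits therefore lie in $H^1_0(D)$. Testing the equation against $C_{\mathrm c}^\infty(D)$ shows that they are eigenfunctions. They are orthonormal, so $\liminf\bar\lambda_j\ge\lambda^{(j)}_D$.
\end{proof}

In particular each $\varphi_D^{(j)}$ is bounded. It is continuous in $D$ by interior regularity, so its lattice sample converges to it in $L^2(D)$.

\begin{lemma}\label{crit}
Let $g_k$ be orthonormal eigenvectors of $H_{\e,\xi}$ and let $\nu_k:=\lambda^{(k)}_\e-e_\e$. Suppose that for all $j,k$, uniformly in the choice of eigenvectors,
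\begin{enumerate}
\item[(a)] $\nu_k\le\lambda^{(k)}_D+\oP(1)$;
\item[(b)] $g_k$ is within $\oP(1)$ of a fixed compact subset of $L^2(D)$;
\item[(c)] $(\nu_k-\bar\lambda_j)\langle g_k,\phi_j\rangle=\oP(1)$.
\end{enumerate}
Then $H_{\e,\xi}$ homogenizes with shift $e_\e$.
\end{lemma}

\begin{proof}
Take any sequence of configurations from events, occurring whp, on which these errors vanish uniformly. Along a subsequence all $g_k$ and $\phi_j$ converge. By (c) and Lemma~\ref{det}, $\lim g_k$ is an eigenfunction with eigenvalue $\lim\nu_k$. The limits are orthonormal, so $\lim\nu_k\ge\lambda_D^{(k)}$, and (a) gives equality.
\end{proof}

\subsection{Heavy-tailed potentials}
Suppose Assumption~\ref{B}. The weak law of large numbers gives $\|\xi\|_1\le C$ whp, and $\langle\xi-U,f_\e\rangle=\oP(1)$ for deterministic uniformly bounded $f_\e$.

\begin{lemma}\label{Kato}
For each $K$ the following holds whp. If $(H_{\e,\xi}-z)u=f$ and $\operatorname{Re}z\le K$, then
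\[
\|u\|_\infty+\gamma\|\xi u\|_\infty\le C_K(\|f\|_\infty+\|u\|_2).
\]
\end{lemma}

\begin{proof}
We first find a fixed $n$ such that $G_n*\xi_-\le\frac12$ on $D_\e$ whp. In $d=1$ this follows from $G_n*\xi_-\le Cn^{-1/2}\|\xi\|_1$. In $d\ge2$, fix a small $\delta$. Whp $\xi_-$ equals $\zeta:=\xi_-\wedge(\delta/\gamma)$. With $s:=(4d+4)|\log\e|$, the bound $\mathrm e^a-1\le a\mathrm e^a$ gives
\[
\log\E\,\mathrm e^{s\,G_n*\zeta(x)}\le Cs\,\Sigma,\qquad\Sigma:=\sum_{|y|\le C/\e}G_n(y)\,\mathrm e^{s\delta G_1(y)/\gamma}.
\]
In $d\ge3$ we have $G_1(y)/\gamma\le C/(1+|y|)$. Splitting at $|y|=s$ gives $\Sigma\le C/n+Cs^d\e^2\mathrm e^{s\delta}=C/n+o(1)$. In $d=2$ we have $sG_1(y)/\gamma\le C\log(2+\frac1{\e(1+|y|)})$ and $\sum G_n^2\le C\e^2/n$, so $\Sigma\le Cn^{-1/2}$ by Cauchy--Schwarz. For large $n$ it follows that $\PP(G_n*\zeta(x)>\frac12)\le\mathrm e^{-s/4}=\e^{d+1}$, and a union bound applies.

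Extend $u$ by zero. Kato's inequality gives, on all of $\Z^d$,
\[
(n-\e^{-2}\Dd)|u|+\xi_+|u|\le|f|+(n+|K|)|u|+\xi_-|u|.
\]
Convolve with $G_n$ and use \eqref{smooth} with small $t$. On $D_\e$ this gives
\[
|u|+G_n(0)\xi_+|u|\le\tfrac34\|u\|_\infty+C_K(\|f\|_\infty+\|u\|_2).
\]
Since $G_n(0)\ge\gamma/n$ and $\gamma\xi_-\le1$ whp, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(3)]
We check Lemma~\ref{crit} with $e_\e=0$. The trial functions $\phi_1,\dots,\phi_k$ give (a). By Lemma~\ref{Kato}, whp $\|g_k\|_\infty\le C$. Hence $\|\nabla_\e g_k\|_2^2\le\nu_k+C\|\xi\|_1\le C$, which gives (b).

The quantity in (c) equals $\langle(\xi-U)\phi_j,g_k\rangle$. By (b), $g_k$ is within $\delta$ in $L^1$ of one of finitely many deterministic functions bounded by $C$. The weak law applies to each of them. For every $T$, the error is at most $CT\delta+C\|(\xi-U)1_{\{|\xi-U|>T\}}\|_1$. Let $\delta\downarrow0$ and then $T\to\infty$, using uniform integrability.
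\end{proof}

\section{Concentration estimates}\label{s4}

Let $\PP$ be a product measure. We call a function $F$ \emph{$s$-controlled on} $\cG$ if there are measurable $a_z\ge0$ with $\sum_za_z^2\le s^2$ on $\cG$ such that
\[
|F(\omega)-F(\omega')|\le\sum_z1_{\{\omega(z)\ne\omega'(z)\}}\bigl(a_z(\omega)+a_z(\omega')\bigr),\qquad\omega,\omega'\in\cG.
\]

\begin{lemma}\label{Marton}
If $F$ is $s$-controlled on $\cG$, then for $a\in\R$ and $t>0$,
\[
\min\bigl\{\PP(\cG,\,F\le a),\ \PP(\cG,\,F\ge a+t)\bigr\}\le\mathrm e^{-t^2/(32s^2)}.
\]
\end{lemma}

\begin{proof}
Let $A,A'$ be the two events and $p>0$ the smaller probability. Construct $X\sim\PP$ and $Y\sim\PP(\cdot\,|A)$ one coordinate at a time. At step $z$, couple $\PP_z$ maximally with the conditional law $q_z\,d\PP_z$ of $Y_z$ given the earlier coordinates of $Y$. Then
\[
\PP(X_z\ne Y_z|Y)=(1-1/q_z(Y_z))_+,\qquad\PP(X_z\ne Y_z|X)=\E[(1-q_z(X_z))_+|X].
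\]
We have $(1-q)_+^2+q(1-1/q)_+^2\le2(q\log q-q+1)$. By the chain rule for entropy, both $\E\sum_z\PP(X_z\ne Y_z|Y)^2$ and $\E\sum_z\PP(X_z\ne Y_z|X)^2$ are at most $2\log(1/p)$.

Construct $Y'\sim\PP(\cdot\,|A')$ in the same way, independently of $Y$ given $X$. Then
\[
\PP(Y_z\ne Y'_z|Y)\le\PP(Y_z\ne X_z|Y)+\E\bigl[\PP(X_z\ne Y_z'|X)\big|Y\bigr].
\]
So $\E\sum_z\PP(Y_z\ne Y_z'|Y)^2\le8\log(1/p)$, and likewise given $Y'$. Cauchy--Schwarz now yields $t\le\E[F(Y')-F(Y)]\le2s\sqrt{8\log(1/p)}$.
\end{proof}

The second estimate allows unbounded variables.

\begin{lemma}\label{ES}
Let $\xi(x)$, $x\in D_\e$, be independent, and let $X_x$ be functions of $\xi(x)$ obeying \eqref{S}. Suppose that on an event $\cG$ occurring whp we have $0\le\rho_x\le C$ and
\[
|F(\xi)-F(\xi')|\le\sum_x|X_x-X_x'|\bigl(\rho_x(\xi)+\rho_x(\xi')\bigr),\qquad\xi,\xi'\in\cG.
\]
Suppose also that for each $\delta>0$ there are $Y_x\ge0$, not depending on $\xi(x)$, such that $\limsup\E\|Y\|_1\le\delta$ and whp $\rho_x\le\delta+Y_x$ for all $x$. Then $F-\med F=\oP(1)$.
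\end{lemma}

\begin{proof}
By \eqref{S}, for large $K$ the event $\{\max_x|X_x|\le K\}$ has probability close to one for all small $\e$. Conditioning on it gives a product measure $\PP_K\le2\PP$ with $\E_KX_x^2\le C_K\e^d$. The sum $\Sigma:=\sum_xX_x^2$ is therefore bounded in $L^2(\PP_K)$. Let
\[
\tilde F(\xi):=\inf_{\xi'\in\cG}\Bigl[F(\xi')+2C\sum_x|X_x-X'_x|\Bigr].
\]
This is a Lipschitz extension of $F|_\cG$. Put $\tilde\rho_x:=\rho_x$ on $\cG$ and $\tilde\rho_x:=2C$ elsewhere. Then $\tilde F$ satisfies the assumed inequality for all $\xi,\xi'$, with $\tilde\rho$ in place of $\rho$. The Efron--Stein inequality gives
\[
\Var_K\tilde F\le C\sum_x\E_K\bigl[(X_x^2+\E_KX_x^2)\tilde\rho_x\bigr]\le C_K\delta+C\,\E_K\bigl[(\Sigma+\E_K\Sigma)1_{B}\bigr],
\]
where $B$ is the event that $\cG$ or the bound $\rho\le\delta+Y$ fails. We used that $X_x$ and $Y_x$ are independent. Since $\PP_K(B)\to0$ and $\delta$ is arbitrary, $\Var_K\tilde F\to0$. Now let $K\to\infty$.
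\end{proof}

\section{Large amplitudes}\label{s5}

Throughout this section Assumption~\ref{A} is in force. Let $\ell\asymp\e^{-1}$ be a power of two such that $D_\e$ fits in a cube of side $\ell$. Take $\omega$ i.i.d.\ on that cube and extend it periodically. We write $\T$ for the resulting torus.

The letters $r,R$ denote powers of two, and $Q_R=Q_R(x):=\Z^d\cap(x+(-R/2,R/2]^d)$. Cubes appearing in the same formula are concentric. For a cube $Q$, let $f_Q$ be the average of $f$, let $\|f\|_{p,Q}$ be the averaged $p$-norm, and put $\mo_Qf:=\|f-f_Q\|_{1,Q}$.

\subsection{Regularity bounds}
Consider a function $w$ and symmetric conductances $\mu_{xy}$ such that
\begin{equation}\label{tame}
\bigl(\mathrm e^{50d|w-w_Q|}\bigr)_Q\le C_0\ \text{ for all cubes }Q,\qquad C_0^{-1}\le\mu_{xy}\mathrm e^{-w(x)}\le C_0\ \text{ for }x\sim y.
\end{equation}
Put $\cA f(x):=\sum_{y\sim x}\mu_{xy}(f(x)-f(y))$ and $[\eta]_Q:=(\mathrm e^w\eta)_Q/(\mathrm e^w)_Q$. In this subsection constants depend only on $d$ and $C_0$.

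\begin{lemma}\label{ell}
\begin{enumerate}
\item If $v$ vanishes off $S\subset Q=Q_R$ and $\cA v=f$ on $S$, then
\[
\|v\|_\infty\le CR^2\mathrm e^{-w_Q}\|f\|_{4d,Q},\qquad\|v\|_{1,Q}\le CR^2\mathrm e^{-w_Q}\|f\|_{1,Q}.
\]
\item There is $\alpha\in(0,\frac12)$ such that, if $u\ge0$, $\cA u=0$ on $Q_R$ and $r\le R/2$, then
\[
\max_{Q_r}u-\min_{Q_r}u\le C(r/R)^\alpha\min_{Q_{R/2}}u.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We follow Stampacchia~\cite{St}. Assume $w_Q=0$. For $t\ge0$ let $v_t:=(v-t)_+$, and let $a(t)$ be the fraction of $Q$ where $v>t$. Use the Sobolev and H\"older inequalities, and then test the equation with $v_t$:
\[
\|v_t\|_{q_+,Q}^2\le CR^{2-d}\sum_{x\sim y}\mu_{xy}(v_t(x)-v_t(y))^2\le CR^2\|f\|_{4d,Q}\|v_t\|_{q_+,Q}\,a(t)^{1/2}.
\]
So $a(t')\le(CR^2\|f\|_{4d,Q}/(t'-t))^{q_+}a(t)^{q_+/2}$ for $t'>t$. As $q_+>2$, iteration gives $a(CR^2\|f\|_{4d,Q})=0$. The same applies to $-v$. The second bound follows from the first with $f=1$, since the Green function is positive and symmetric.

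(2) By \cite[Theorem~1.3]{ADS} with $p=q=2d$, a positive $\cA$-harmonic function on a ball in $\Z^d$, $d\ge2$, satisfies $\max u\le C\min u$ on the ball of half the radius. The constant is bounded in terms of the product of the averaged $2d$-norms of $\mu$ and $1/\mu$. By \eqref{tame} it is uniform over all balls. The case $d=1$ follows by adding a dummy coordinate. Chaining gives the Harnack inequality on $Q_{R/2}$, and its usual iteration gives the decay of the oscillation.
\end{proof}

\begin{lemma}\label{pot}
Suppose that $w,\mu,f,\eta$ are $\ell$-periodic and $\cA f=\mathrm e^w(\eta-[\eta]_\T)$. Then for $r\le\ell$,
\[
\mo_{Q_r}f\le C\sum_{r\le R\le\ell}(r/R)^\alpha R^2\,[\,|\eta|\,]_{Q_R}.
\]
\end{lemma}

\begin{proof}
By linearity we may assume $\eta\ge0$ and $\min f=0$. Let $v_R$ solve $\cA v_R=\mathrm e^w\eta$ on $Q_R$ and vanish outside. Lemma~\ref{ell}(1) gives $\|v_R\|_{1,Q_R}\le CR^2[\eta]_{Q_R}$. The difference $v_{2R}-v_R$ is non-negative and $\cA$-harmonic on $Q_R$. Hence
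\[
\mo_{Q_r}(v_{2R}-v_R)\le C(r/R)^\alpha R^2[\eta]_{Q_{2R}},
\]
by Lemma~\ref{ell}(2) if $R>r$, and by the $L^1$ bound if $R=r$. Summing over $R$ and using $[\eta]_{Q_{2\ell}}=[\eta]_{Q_\ell}=[\eta]_\T$ proves the claimed bound for $v_{2\ell}$.

Let $\bar v$ be defined like $v_{2\ell}$, with $\eta$ replaced by the constant $[\eta]_\T$. It obeys the same bound, and $0\le\bar v\le C\ell^2[\eta]_\T$. Finally, $u:=f-v_{2\ell}+\bar v$ is $\cA$-harmonic on $Q_{2\ell}$ and equals $f\ge0$ outside, so $u\ge0$. At a zero of $f$ in $Q_\ell$ we have $u\le C\ell^2[\eta]_\T$. Lemma~\ref{ell}(2) then gives $\mo_{Q_r}u\le C(r/\ell)^\alpha\ell^2[\eta]_\T$.
\end{proof}

\subsection{A continuum estimate}
The next lemma is the source of the constant $\kc$. Let $\Gamma$ be the fundamental solution of $-\Delta$ on $\R^d$.

\begin{lemma}\label{prof}
Let $d\ge5$ and $\kappa_1<\kc$. There is $K_0\ge1$ with the following property. If $0\le\kappa\le\kappa_1$, $W\in\cW$, and $\Psi\ge0$ is a bounded solution of $\Psi=1-\kappa\Gamma*(W\Psi)$, then $|\log\Psi|\le K_0$.
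\end{lemma}

\begin{proof}
The set $\cW$ is translation invariant, weakly compact in $L^2$ and bounded in $L^\infty$. Also $\Gamma\in L^1+L^2$, because $d\ge5$. Uniformly bounded solutions have bounded Laplacians. So they have locally uniformly convergent subsequences, along which the equation passes to the limit.

Suppose there is no uniform upper bound. Translating, dividing by the supremum and taking a limit gives a bounded $f\ne0$ with $f=-\kappa\Gamma*(Wf)$ for some $W\in\cW$ and $\kappa\le\kappa_1$. Initially $Wf\in L^2\cap L^\infty$. If $Wf\in L^p$ with $1<p\le2$, the Hardy--Littlewood--Sobolev and H\"older inequalities let us increase $1/p$ by $\frac12-\frac2d>0$. After finitely many steps, $Wf\in L^{2d/(d+2)}$. Then $f\in\dot H^1(\R^d)$ and $\int(|\nabla f|^2+\kappa Wf^2)=0$. The inequality defining $\kc$ extends to $\dot H^1$, since $W\in L^{d/2}$. It gives $(1-\kappa/\kc)\int|\nabla f|^2\le0$, a contradiction.

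Suppose there is no uniform positive lower bound. Then a limit of translates is a solution $\Psi\ge0$ with $\Psi(0)=0$. As $\Delta\Psi\le\kappa\Psi$, the strong maximum principle gives $\Psi\equiv0$. This does not solve the equation.
\end{proof}

\subsection{The periodic ground state}
Assume that $\sigma_\e$ is subcritical, and set
\[
\beta:=\e^2\sigma_\e,\qquad L:=(\log\ell)^{1/d},\qquad\theta^2:=\beta^2\sum_{R\le\ell}R^{4-d}.
\]
Then $\theta\to0$. In $d\ge5$ we have $\limsup\beta L^2\le\kappa_1$ for some $\kappa_1<\kc$, and we fix the corresponding $K_0$. For $\omega\in[-1,1]^\T$ let $\psi=\mathrm e^h$ be the ground state on $\T$:
\[
-\Dd\psi+\beta\omega\psi=E\psi,\qquad h_\T=0.
\]
It depends continuously on $\beta\omega$. Define
\[
\cN:=\delta_0^{-1}\max_{x,\,r\le\ell}\mo_{Q_r(x)}h\quad(d\le4),\qquad\cN:=\frac{\max|h|}{5K_0}\quad(d\ge5),\qquad\cG:=\{\cN\le1\}.
\]
By the John--Nirenberg inequality we can choose $\delta_0=\delta_0(d)>0$ so that, on $\cG$, the function $w=2h$ satisfies the first condition in \eqref{tame} with a fixed $C_0$. In $d\ge5$ this holds trivially. Our goal is the following.

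\begin{proposition}\label{flat}
We have $\PP(\cG)\to1$ and $\E[1_\cG h(x)^2]\le C\theta^2$ for all $x$.
\end{proposition}

We begin by comparing two configurations $\omega,\omega'\in\cG$. Multiply each eigenvalue equation by the other ground state and subtract. This gives
\begin{equation}\label{diff}
\cA(h-h')=\mathrm e^{w}\bigl(\eta-(E'-E)\bigr),\qquad w:=h+h',\quad\eta:=\beta(\omega'-\omega),
\end{equation}
where $\mu_{xy}$ is the logarithmic mean of $\psi(x)\psi'(y)$ and $\psi'(x)\psi(y)$. Summing over $\T$ shows that $E'-E=[\eta]_\T$. Condition \eqref{tame} holds by convexity and because $h,h'$ have bounded increments.

Now apply Lemma~\ref{pot}, together with $(\mathrm e^w)_Q\ge\mathrm e^{w_Q}$ and $2\mathrm e^{w-w_Q}\le\mathrm e^{2(h-h_Q)}+\mathrm e^{2(h'-h'_Q)}$. For $Q=Q_r$ we get
\begin{equation}\label{key}
\begin{gathered}
\mo_Q(h-h')\le\sum_z1_{\{\omega(z)\ne\omega'(z)\}}\bigl(a^Q_z(\omega)+a^Q_z(\omega')\bigr),\\
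a^Q_z:=C\beta\sum_{r\le R\le\ell}(r/R)^\alpha R^{2-d}\,1_{Q_R}(z)\,\mathrm e^{2(h(z)-h_{Q_R})}.
\end{gathered}
\end{equation}
By \eqref{tame} and the triangle inequality, on $\cG$,
\[
\Bigl(\sum_z(a_z^Q)^2\Bigr)^{1/2}\le s_r:=\begin{cases}C\theta(r/\ell)^\alpha,&d\le3,\\ C\beta r^{2-d/2},&d\ge4.\end{cases}
\]
Note that $\sum_{r\le\ell}s_r^2\le C\theta^2$. In the same way, $E$ is $C\beta\ell^{-d/2}$-controlled on $\cG$.

\begin{lemma}\label{sym}
For $Q=Q_r(x)$ with $r\le\ell$ we have $\E[1_\cG\|h-h_Q\|_{2,Q}^2]\le C\theta^2$. In particular, $\E[1_\cG h(x)^2]\le C\theta^2$.
\end{lemma}

\begin{proof}
Let $Q',Q''$ be two dyadic children of a cube of side $R$. By \eqref{key}, $F:=h_{Q'}-h_{Q''}$ is $Cs_R$-controlled on $\cG$. The point reflection exchanging $Q'$ and $Q''$ preserves $\PP$ and $\cG$, and changes the sign of $F$. Thus $\PP(\cG,F\le-t)=\PP(\cG,F\ge t)$, and Lemma~\ref{Marton} gives $\E[1_\cG F^2]\le Cs_R^2$. The increments of the dyadic averages of $h$ are orthogonal in $L^2(Q)$, so summing over $R$ proves the first claim. For the second, take $Q=\T$ and use translation invariance.
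\end{proof}

\begin{lemma}\label{gap}
If $\PP(\cG)\to1$ along a sequence of $\e$, then $\PP(\cN\le\frac14)\to1$ along that sequence.
\end{lemma}

\begin{proof}
\emph{Case $d\le4$.} Fix $t>0$. By Lemma~\ref{sym}, $\PP(\cG,\mo_Qh\le t)\ge\frac12$ for small $\e$, uniformly in $Q=Q_r$. The function $\mo_Qh$ is $s_r$-controlled, and $s_r^2\log(2\ell/r)\le C\theta^2$. So Lemma~\ref{Marton} gives
\[
\PP(\cG,\ \mo_Qh\ge2t)\le(2\ell/r)^{-ct^2/\theta^2}.
\]
Sum this over $2\le r\le\ell$ and over the $(2\ell/r)^d$ cubes of side $r$ with a corner in $(r/2)\Z^d$. The sum tends to zero. Every cube of side $r/2$ lies in one of these cubes. Hence $\cN\le Ct$ whp, and $t$ is arbitrary.

\emph{Case $d\ge5$.} We first list three facts that hold whp.

First, $\|h-h'\|_{1,Q_r}\le C\sum_{r\le R\le\ell}\mo_{Q_R}(h-h')$. So $\|h\|_{1,Q_r}$ is $Cs_r$-controlled, and $s_r^2\le C(L/r)/\log\ell$ for $r\ge L$. Lemmas~\ref{sym} and~\ref{Marton} and a union bound show that whp
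\begin{equation}\label{large}
\|h\|_{1,Q_r(x)}\le C\theta+C(L/r)^{1/2}\qquad\text{for all $x$ and all }L\le r\le\ell.
\end{equation}

Second, summing the eigenvalue equation gives $E\psi_\T=\beta(\omega\psi)_\T$. On $\cG$ the function $h$ is bounded, and by Lemma~\ref{sym} $\|\psi-1\|_{1,\T}=\oP(1)$. Hence $E=\oP(\beta)$.

Third, Chernoff's bound gives $\PP(|B|I(\omega_B)\ge t)\le2\mathrm e^{-t}$ for any block $B$. Fix an integer $j$, and consider a cube centered at $x$ made of $(2j^2)^d$ blocks of side $\lfloor L/j\rfloor$. By independence, $\sum_B|B|I(\omega_B)>(d+1/j)\log\ell$ has probability at most $C_j\ell^{-d-1/(2j)}$. So whp
\begin{equation}\label{ld}
L^{-d}\sum_B|B|\,I(\omega_B)\le d+1/j\qquad\text{for all }x.
\end{equation}
This remains true if $j=j(\e)\to\infty$ slowly enough.

Take any sequence of configurations in $\cG$ with these three properties, and any points $x=x(\e)$. Along a subsequence, $\beta L^2\to\kappa\le\kappa_1$ and $\omega(x+\lfloor L\,\cdot\rfloor)\to W$ weak-$*$ in $L^\infty$. The block averages in \eqref{ld} have the same limit. By convexity and lower semicontinuity of $I$, it follows that $W\in\cW$.

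Since $\psi\le C$ and $|\Dd\psi|\le CL^{-2}$, the interior gradient estimate bounds the increments of $\psi$ by $C/L$. So we may assume that $\psi(x+\lfloor L\,\cdot\rfloor)$ converges locally uniformly to a bounded $\Psi>0$ with $\Delta\Psi=\kappa W\Psi$. The function $\Psi+\kappa\Gamma*(W\Psi)$ is bounded and harmonic, hence constant. Averages of $\Psi$ over large cubes tend to $1$ by \eqref{large}. Those of $\Gamma*(W\Psi)\in L^{2d/(d-4)}$ tend to $0$. So the constant is $1$, and Lemma~\ref{prof} gives $|h(x)|\le K_0+o(1)$. Thus $\cN\le\frac15+o(1)$ whp.
\end{proof}

\begin{lemma}\label{nojump}
For small $\e$, the variable $\chi:=\cN\wedge\frac12$ satisfies $\Var\chi\le C\theta^2$.
\end{lemma}

\begin{proof}
Let $\omega,\omega'\in\cG$ differ only at $z$. By \eqref{tame}, $\mathrm e^{2(h-h_{Q_R})}\le CR^{1/50}$ on $Q_R$. Telescoping over the cubes around a point $x$, \eqref{key} gives
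\begin{equation}\label{one}
|h(x)-h'(x)|\le C\sum_{r\le\ell}\mo_{Q_r(x)}(h-h')\le C\beta\sum_{R\le\ell}R^{2-d+1/50}\le C\theta.
\end{equation}
Hence $|\cN(\omega)-\cN(\omega')|\le C\theta$ and $a^Q_z(\omega')\le2a^Q_z(\omega)$. By continuity in $\omega(z)$, it follows that any one-site modification of a configuration with $\cN\le\frac12$ stays in $\cG$.

Now let $\omega$ be arbitrary, and let $\omega^z$ be $\omega$ resampled at $z$. If $\chi(\omega)>\chi(\omega^z)$, then $\cN(\omega^z)<\frac12$, so both configurations lie in $\cG$. In $d\le4$, let $Q$ be a cube attaining the maximum in $\cN(\omega)$. Then \eqref{key} gives $\chi(\omega)-\chi(\omega^z)\le Ca^Q_z(\omega)$. In $d\ge5$, let $x$ maximize $|h|$. Then $\chi(\omega)-\chi(\omega^z)\le C\sum_ra_z^{Q_r(x)}(\omega)$, and $\sum_rs_r\le C\theta$. Neither $Q$ nor $x$ depends on $z$. So in both cases $\sum_z(\chi(\omega)-\chi(\omega^z))_+^2\le C\theta^2$, and the Efron--Stein inequality proves the claim.
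\end{proof}

\begin{proof}[Proof of Proposition~\ref{flat}]
Suppose that $\E\chi\ge\frac38$ along a sequence of $\e$. The expectation $\E\chi$ is continuous in $\beta$ and vanishes at $\beta=0$. So we can lower each $\beta$ until $\E\chi=\frac38$. The preceding lemmas still apply to the lowered amplitudes. By Lemma~\ref{nojump}, $\cN\to\frac38$ in probability, which contradicts Lemma~\ref{gap}. Hence $\E\chi<\frac38$ for small $\e$, and Lemma~\ref{nojump} gives $\cN<\frac12$ whp. The moment bound is in Lemma~\ref{sym}.
\end{proof}

\subsection{Homogenization and its failure}

\begin{proof}[Proof of Theorem~\ref{T1}(1)]
Let $e_\e:=\med(\e^{-2}E)$. Since $E$ is $C\beta\ell^{-d/2}$-controlled and $\beta\ell^{2-d/2}\le\theta$, Lemma~\ref{Marton} gives $\e^{-2}E=e_\e+\oP(1)$. On $\cG$ we have $\|\psi^{\pm1}\|_{100d,\T}\le C$. With Proposition~\ref{flat} and translation invariance, this yields
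\begin{equation}\label{mom}
\max_x\E\bigl[1_\cG|\psi(x)^{\pm1}-1|^{50d}\bigr]\to0.
\end{equation}
Now take $\mu_{xy}:=\psi(x)\psi(y)$, which obeys \eqref{tame} with $w=2h$. For $v$ supported in $D_\e$,
\begin{equation}\label{gst}
\psi\,(H_{\e,\xi}-\e^{-2}E)(\psi v)=\e^{-2}\cA v+U\psi^2v\qquad\text{on }D_\e.
\end{equation}
Because $\phi_j$ is deterministic, \eqref{mom} gives
\begin{equation}\label{edge}
\bigl\langle|\mu-1|+(\mu-1)^2/\mu,\ |\nabla_\e\phi_j|^2\bigr\rangle=\oP(1),
\end{equation}
where the sum is over edges.

We check Lemma~\ref{crit}. By \eqref{mom}--\eqref{edge}, the trial functions $\psi\phi_1,\dots,\psi\phi_k$ give (a). By \eqref{gst}, also $\nu_k\ge-C$ whp. Write $g_k=\psi v$. Then whp $\|\sqrt\mu\,\nabla_\e v\|_2\le C$, and so $\|\nabla_\e v\|_{q_-}+\|v\|_{q_+}\le C$ by H\"older's and Sobolev's inequalities. As $\|g_k-v\|_2\le\|\psi-1\|_{4d}\|v\|_{q_+}=\oP(1)$, (b) follows.

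Finally, testing the equation for $v$ with $\phi_j$ gives
\[
\langle\mu\nabla_\e v,\nabla_\e\phi_j\rangle+\langle(U-\nu_k)\psi^2v,\phi_j\rangle=\oP(1).
\]
We may replace $\mu$ by $1$, by Cauchy--Schwarz and \eqref{edge}. We may replace $\psi^2v$ by $v$, by \eqref{mom}. This leaves $(\bar\lambda_j-\nu_k)\langle v,\phi_j\rangle=\oP(1)$, which gives (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(2)]
Pass to a sequence along which $\beta L^2\ge\kappa>\kc$. Choose $W\in\cW$ and $f\in C_{\mathrm c}^\infty$ with $\int(|\nabla f|^2+\kappa Wf^2)<0$. Restrict $W$ to a cube containing the support of $f$, multiply it by a number slightly below $1$, and average it over small cells. By convexity of $I$, we may thus assume that $W$ is constant on cells, that $\int I(W)<d$, and that $f^2$ oscillates as little as we wish on each cell.

Fix $\delta>0$ and dilate the cube by $L$. By Cram\'er's theorem, the cell averages of $\omega$ in a given translate are within $\delta$ of $W$ with probability at least $\ell^{-\int I(W)-o(1)}$. The set $D_\e$ contains $\ell^{d-o(1)}$ disjoint translates, so whp this happens in one of them. Use the corresponding dilate of $f$ as a trial function. Since $\e^{-2}L^{-2}\le\sigma_\e/\kappa$ and $\sigma_\e\to\infty$, for small $\delta$ we get $\lambda^{(1)}_\e\le-c\sigma_\e$ whp.

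On the other hand, $\lambda_\e^{(1)}\ge\sigma_\e\langle\omega,g_1^2\rangle-\|U\|_\infty$. Under homogenization, $g_1$ approaches the unit sphere of a fixed finite-dimensional space. The law of large numbers would then give $\langle\omega,g_1^2\rangle=\oP(1)$, a contradiction.
\end{proof}

\section{Gaussian limit law}\label{s6}

We treat both classes of potentials together. Under Assumption~\ref{A}, with subcritical $\sigma_\e$, we redefine $\gamma:=0$ and $\tau:=\xi$. In both cases $\tau=\xi/(1+\gamma\xi)$ whp. Let $\cC$ be a circle centered at $\lambda$ whose closed disc contains no other eigenvalue of $-\Delta+U$. For $z\in\cC$ put
\[
u_z:=(H_{\e,\xi}-e_\e-z)^{-1}\varphi,\qquad\bar u_z:=\frac\varphi{\lambda-z},\qquad r_z:=\bigl|(1+\gamma\xi)u_z-\bar u_z\bigr|.
\]

\begin{proposition}\label{two}
There are numbers $\delta_\e\to0$, symmetric matrices $Z(\xi)$, and an event occurring whp on which
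\[
\bl_\e=\spec\bigl(Z+S_\e(\tau)\bigr),\qquad\max_{z\in\cC}\|u_z-\bar u_z\|_2\le\delta_\e.
\]
Moreover, any $\xi,\xi'$ in this event satisfy
\begin{equation}\label{lip}
|Z(\xi)-Z(\xi')|\le C\bigl\langle|\tau-\tau'|,\rho+\rho'\bigr\rangle,\qquad\rho:=\delta_\e+\oint_\cC(r_z+r_z^2)\,|dz|.
\end{equation}
\end{proposition}

\begin{proof}
Let $P$ be the spectral projection of $H_{\e,\xi}-e_\e$ for the interior of $\cC$. By Theorem~\ref{T1}, whp $P$ has rank $m$ and the spectrum stays a fixed distance from $\cC$. The enclosed eigenvalues are $\lambda+\oP(1)$, and $\|\varphi-P\varphi\|_2=\oP(1)$. This gives the bound on $u_z-\bar u_z$. For $j=0,1$ define the $m\times m$ matrices
\[
B_j:=\bigl\langle\varphi,(H_{\e,\xi}-e_\e-\lambda)^jP\varphi^{\mathrm T}\bigr\rangle=-\frac1{2\pi\mathrm i}\oint_\cC(z-\lambda)^j\langle\varphi,u_z^{\mathrm T}\rangle\,dz.
\]
Choose the event and $\delta_\e$ so that also $|B_0-\mathrm{Id}|+|B_1|\le\delta_\e$. The entries of $B_0^{-1/2}P\varphi$ form an orthonormal basis of the range of $P$. Hence $F:=(e_\e+\lambda)\mathrm{Id}+B_0^{-1/2}B_1B_0^{-1/2}$ has spectrum $\bl_\e$. Put $Z:=F-S_\e(\tau)$, and put $Z:=0$ for configurations where the formula for $F$ is undefined.

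We have $\xi-\xi'=(\tau-\tau')(1+\gamma\xi)(1+\gamma\xi')$. So the resolvent identity gives
\[
B_j-B_j'=\frac1{2\pi\mathrm i}\oint_\cC(z-\lambda)^j\bigl\langle\tau-\tau',\,(1+\gamma\xi)u_z\,(1+\gamma\xi')u_z'^{\,\mathrm T}\bigr\rangle\,dz.
\]
Replace the product by $\bar u_z\bar u_z^{\mathrm T}$. The pointwise error is at most $C(r_z+r_z^2+r_z'+r_z'^2)$. The resulting integral equals $0$ for $j=0$ and $S_\e(\tau-\tau')$ for $j=1$. Finally,
\[
\bigl|F-F'-(B_1-B_1')\bigr|\le C\delta_\e|B_1-B_1'|+C|B_0-B_0'|,
\]
and $|S_\e(\tau-\tau')|\le C\|\tau-\tau'\|_1$. Together these give \eqref{lip}.
\end{proof}

Since $\spec$ is Lipschitz, it remains to show that $Z$ is within $\oP(b_\e)$ of its entrywise median.

\begin{proof}[Proof of Theorem~\ref{T3}]
By Lemma~\ref{Kato}, whp $|u_z|+\gamma|\xi u_z|\le C$, and so $r_z\le C$ and $\rho\le C$. Let $G^D_n:=(H_{\e,0}+n)^{-1}$, whose entries lie between $0$ and $G_n(x-y)$. The equation for $u_z$ reads
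\[
u_z=nG_n^Du_z+G_n^D(\varphi+zu_z)-G^D_n(\xi u_z).
\]
Separating the diagonal term in the last summand, we obtain
\begin{multline*}
r_z(x)\le n\|G_n^D(u_z-\bar u_z)\|_\infty+C|nG_n^D\varphi-\varphi|(x)+\frac Cn\\
+C\sum_{y\ne x}G_n(x-y)|\xi(y)|+\bigl(\gamma-G_n^D(x,x)\bigr)|\xi(x)u_z(x)|.
\end{multline*}
Fix $n$. The first term is $\oP(1)$ by \eqref{smooth}. The second is deterministic with $L^2$-norm at most $C/n+o(1)$. Indeed, by Lemma~\ref{det}, $\varphi$ is within $o(1)$ of the span of finitely many $\phi_j$, and $H_{\e,0}$ is bounded on that span. The fourth term does not depend on $\xi(x)$ and has mean at most $C/n$.

In $d=1$ the last term is at most $C\gamma\|\xi\|_\infty$, which is $\oP(1)$ by uniform integrability. In $d\ge2$ it is at most $C(1-G_n^D(x,x)/\gamma)$. This bound is deterministic and tends to zero in $L^1$. To see this, note that $\gamma-G_n(0)\le n\sum_yG_1(y)^2=o(\gamma)$. Also, by the maximum principle,
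\[
G_n(0)-G^D_n(x,x)\le\max_{y\notin D_\e}G_n(x-y)=O(\e^d)=o(\gamma),
\]
uniformly for $\e x$ in compact subsets of $D$.

Taking $n$ large, we see that Lemma~\ref{ES} applies to each entry of $Z/b_\e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
In case (ii), $|\tau|\le2|\xi|$ gives \eqref{S}. Uniform integrability gives $\max_x\E(\tau(x)-\xi(x))^2\to0$, so $S_\e(\tau-\E\tau)=S_\e(\xi-\E\xi)+\oP(b_\e)$. The expansion thus follows from Theorem~\ref{T3}.

In case (i), write $u_z=\psi v$. By \eqref{gst}, whp $|\e^{-2}\cA v|\le C(\psi+\psi^2|v|)$ on $D_\e$. Lemma~\ref{ell}(1), applied to real and imaginary parts, gives
\[
\|v\|_\infty\le C(1+\|v\|_{8d})\le C\bigl(1+\|v\|_\infty^{1-1/(8d)}\|v\|_1^{1/(8d)}\bigr).
\]
As $\|v\|_1\le\|\psi^{-1}\|_2\|u_z\|_2\le C$, we get $\|v\|_\infty\le C$ and so $\|u_z\|_8\le C$. Interpolating with the $L^2$ bound of Proposition~\ref{two} gives $\max_z\|r_z\|_4\to0$. Hence $\|\rho\|_2\to0$ uniformly on an event that occurs whp. By \eqref{lip}, the entries of $Z$ are $s$-controlled on this event, with weights $C\sigma_\e\e^d\rho(x)$ and $s=o(\sigma_\e\e^{d/2})$. Lemma~\ref{Marton} now gives the expansion.

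In both cases, the convergence of $b_\e^{-1}S_\e(\xi-\E\xi)$ is the Lindeberg--Feller theorem, since the eigenfunctions are bounded and continuous. For $m=1$ the limit is symmetric, so $A_\e=\med\lambda^{(k)}_\e+o(b_\e)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
(1) Sufficiency is Theorem~\ref{T1}(3). Suppose that $t^{d/2}\PP(\xi(0)<-t)\ge c$ along a sequence $t\to\infty$, and take $\e^{-2}=t/(8d)$. With probability bounded below, $k$ sites have $\xi<-t$, and then $\lambda^{(k)}_\e\le4d\e^{-2}-t=-t/2$. So tightness forces the tail condition, which implies $\E\xi(0)_-<\infty$. If $\E\xi(0)_+=\infty$, apply Theorem~\ref{T1}(3) to $\xi\wedge T\le\xi$ and let $T\to\infty$. This shows $\lambda_\e^{(k)}\to\infty$.

(2) Sufficiency is Theorem~\ref{T2}. Suppose $\E\xi(0)^2=\infty$ and let $q(t):=\E[(\xi(0)/t)^2\wedge1]$. Then $tq(t)\to0$ and $t^2q(t)\to\infty$. Choose a sequence $t\to\infty$ with $q(Kt)\le q(t)/K$ for all $K\ge1$, and define $\e$ by $\e^d=q(t)$.

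If $\gamma t\le1$, take $b_\e:=\e^dt$. Then $\E[(X_x/K)^2\wedge1]\le4\e^d/K$ and $\E[X_x^2\wedge1]\ge\e^d/4$. If $\gamma t>1$, take $b_\e^2:=\e^d\E\tau(0)^2$, which is at least $\frac14\e^d\gamma^{-2}q(1/\gamma)\ge\frac14\e^{2d}\gamma^{-2}$. Then $|X_x|\le2$ and $\E X_x^2=\e^d$.

In both cases \eqref{S} holds, $b_\e/\e^{d/2}\to\infty$, $\E[X_x^2\wedge1]\ge\e^d/4$, and $\med X_x=o(\e^{d/2})$. A sum of independent variables $Y_x$ is asymptotically constant only if $\sum_x\E[(Y_x-\med Y_x)^2\wedge1]\to0$; see~\cite{GK}. So $S_\e(\tau)/b_\e$ is not asymptotically constant. Theorem~\ref{T3}, used along our sequence, now rules out tightness at scale $\e^{d/2}$.

(3) For finite variance this is Theorem~\ref{T2}. Otherwise $\Var\tau(0)\to\infty$ while $\E\tau(0)$ stays bounded. With $b_\e^2:=\e^d\Var\tau(0)$, condition \eqref{S} holds and $|X_x|\le C\e^{d/2-2}(\Var\tau(0))^{-1/2}\to0$. Apply Theorem~\ref{T3} and the Lindeberg--Feller theorem.
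\end{proof}

\begin{proof}[Proof of Corollary~\ref{C2}]
The second eigenvalue of the ball has multiplicity $d$, with $\varphi(x)=f(|x|)\,x$. A signed permutation matrix $O$ preserves $D_\e$ and the law of $\xi$, and $Z(\xi\circ O^{-1})=OZ(\xi)O^{\mathrm T}$. Since $Z$ is concentrated, $OA_\e O^{\mathrm T}=A_\e+o(b_\e)$. Averaging over $O$ gives $A_\e=a_\e\mathrm{Id}+o(b_\e)$.

By rotation invariance, $\E M_{ij}M_{i'j'}=c^2(\delta_{ii'}\delta_{jj'}+\delta_{ij'}\delta_{ji'}+\delta_{ij}\delta_{i'j'})$, which is the covariance of $c(\mathrm{GOE}_d+N\cdot\mathrm{Id})$. The top eigenvalue of $M$ is $\frac1d\operatorname{tr}M$ plus the top eigenvalue of the traceless part. The latter is independent of the trace, non-negative and non-constant. By Cram\'er's decomposition theorem the sum is not Gaussian.
\end{proof}

\end{document}
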